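\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GE}{\mathrm{GE}_2}
\newcommand{\St}{\mathrm{St}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\matr}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\title[$K_2(2,A)$ and unimodular rows]{$K_2(2,A)$ and the graph of
unimodular rows:\\ a short proof of Hutchinson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y(A)$ be the clique complex of the graph of unimodular rows of length $2$,
taken up to units, over a commutative ring $A$. Hutchinson proved that the
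fundamental group of $Y(A)$ is the quotient of $K_2(2,A)$ by the Steinberg
symbols. We give a short self-contained proof, which includes his explicit
isomorphism and its inverse. The main step is that Cohn's relations are
equivalent to the partial multiplication table of those matrices in $\SL(A)$
whose upper right entry is zero or a unit.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative ring. The unimodular rows $(p,q)\in A^2$, taken up to
unit multiples, are the vertices of a graph $\Gamma(A)$ in which two rows are
joined when they form a basis of $A^2$. Filling in every finite complete subgraph
gives a simplicial complex $Y(A)$. Its base point $\infty$ is the class of
$(1,0)$.

The topology of $Y(A)$ reflects the structure of the subgroup $E_2(A)$ of
$\SL(A)$ generated by elementary matrices. The complex is connected precisely
when $E_2(A)=\SL(A)$ (Blunck and Havlicek \cite{bh}; see also
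\cite[Theorem 3.3]{hut}). Cohn \cite{cohn} found relations among elementary
matrices which hold over every ring. They define a group $C(A)$ mapping onto
$E_2(A)$, and $A$ is called \emph{universal for $\GE$} when the kernel $U(A)$ is
trivial. The main theorem of Hutchinson's article \cite[Theorem 6.9]{hut} is that
\[
\pi_1(Y(A),\infty)\cong U(A)\cong \frac{K_2(2,A)}{C(2,A)},
\]
where $C(2,A)$ is generated by the Steinberg symbols, and where the first
isomorphism is explicit in both directions. It has applications to the
low-dimensional homology of $\SL(A)$; see, for example, \cite{tp}. We know of no
earlier proof other than the original one. The purpose of this article is to give
a simpler proof of the full statement (Theorem \ref{thm:main}).

In \cite{hut} each step of a path is put into a normal form, so that a path is
recorded by a matrix and a sequence of elements of $A$. Joining two paths or
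removing a vertex disturbs the normal form, and the later terms of the sequence
have to be rescaled. This leads to a presentation of the fundamental group with
four families of relations, which is then compared with Cohn's presentation in
each direction.

We do not normalize the steps. Instead we allow every matrix which fixes $\infty$
or moves it to a neighbour. These matrices form the set $\Omega$ of
Section \ref{sec:graph}. A loop is then a word in $\Omega$ with product $1$, and
removing a vertex just multiplies two adjacent letters
(Proposition \ref{prop:loops}). It remains to see that $C(A)$ is the group of
words in $\Omega$ modulo this single move (Proposition \ref{prop:words}). That
comes down to one Bruhat relation, used once (Lemma \ref{lem:key}). The only
result we use without proof is the edge-path description of the fundamental group
of a simplicial complex.

Several of the ingredients are old. Presenting a group by the partial
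multiplication table of the elements which move a base region to a nearby one is
the method of Macbeath \cite{macbeath}; see also Swan \cite{swan} and Brown
\cite{brown}. Proposition \ref{prop:loops} is a simplicial instance of it, close
to the usual correspondence between relations and loops in a Rips complex
\cite[Section 7.B]{ch}. Weil \cite{weil} presented symplectic groups by the
multiplication table of the big Bruhat cell. The lift of the triangular group to
$C(A)$, which we extend to $\Omega$, is that of \cite[Lemma 4.2]{hut}. Our
contribution is the observation that this extension preserves products over every
commutative ring, and that this fact replaces the calculations of
\cite[Sections 5 and 6]{hut}.

The isomorphism $U(A)\cong K_2(2,A)/C(2,A)$ is \cite[Theorem A.14]{hut}, and it
refines a criterion of Dennis \cite[Section 9]{ds}. We prove it in
Appendix \ref{sec:k2}, with the same maps as in \cite{hut} and a shorter
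verification.

\subsection{Notation and conventions}
Throughout, $A$ is a commutative ring with unit group $A^\times$. We assume
$A\neq 0$, since otherwise $Y(A)$ is a point and all the groups below are
trivial. The letters $a,b,t$ range over $A$, and $u,v$ over $A^\times$. We write
\[
E_{12}(a)=\matr{1}{a}{0}{1},\qquad E_{21}(a)=\matr{1}{0}{a}{1},\qquad
D(u)=\matr{u}{0}{0}{u^{-1}},
\]
\[
W=\matr{0}{1}{-1}{0},\qquad E(a)=WE_{21}(a)=\matr{a}{1}{-1}{0}.
\]

\section{The graph $\Gamma(A)$ and the set $\Omega$}\label{sec:graph}

Write $[p,q]$ for the vertex represented by $(p,q)$. Call two vertices
\emph{close} if they are equal or joined by an edge. The simplices of $Y(A)$ are
thus the nonempty finite sets of pairwise close vertices.

The group $\SL(A)$ acts on $Y(A)$ on the right, and $\infty\cdot X$ is the class
of the first row of $X$. So the action on vertices is transitive, and the
stabilizer of $\infty$ is the lower triangular subgroup $B$. Each element of $B$
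is uniquely of the form $D(u)E_{21}(b)$. Put
\[
\Omega:=\{X\in\SL(A)\mid \text{the upper right entry of $X$ is zero or a unit}\}.
\]
Inversion, and multiplication by $B$ on either side, change this entry by a unit
factor. Hence
\[
\Omega^{-1}=\Omega=B\Omega B.
\]

\begin{lem}\label{lem:omega}\
\begin{enumerate}
\item For $T,T'\in\SL(A)$, the vertices $\infty\cdot T$ and $\infty\cdot T'$ are
close if and only if $T'T^{-1}\in\Omega$.
\item $\Omega$ is the disjoint union of $B$ and the cosets $BE(a)$, $a\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X\in\SL(A)$ have first row $(p,q)$. The vertex $[p,q]$ equals $\infty$
exactly when $q=0$, and is joined to $\infty$ exactly when $q$ is a unit. Taking
$X=T'T^{-1}$ gives (1). Next, $X\in BE(a)$ if and only if
$[p,q]=\infty\cdot E(a)=[a,1]$, that is, $q$ is a unit and $a=pq^{-1}$. This
gives (2).
\end{proof}

\section{The group $C(A)$}\label{sec:cohn}

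\subsection{Cohn's relations}
The group $C(A)$ has one generator $\epsilon(a)$ for each $a\in A$. With the
abbreviation $h(u):=\epsilon(-u)\epsilon(-u^{-1})\epsilon(-u)$, its defining
relations are
\begin{gather}
h(u)h(v)=h(uv),\tag{C1}\\
\epsilon(a)\epsilon(0)\epsilon(b)=h(-1)\epsilon(a+b),\tag{C2}\\
h(u)\epsilon(a)h(u)=\epsilon(u^2a).\tag{C3}
\end{gather}
Multiplying out matrices shows that $\epsilon(a)\mapsto E(a)$ defines a
homomorphism $\psi:C(A)\to\SL(A)$ with $\psi(h(u))=D(u)$. By definition, $U(A)$
is its kernel. Put
\[
w:=\epsilon(0),\qquad y(a):=w^{-1}\epsilon(a),
\]
so that $\epsilon(a)=wy(a)$, $\psi(w)=W$ and $\psi(y(a))=E_{21}(a)$.

\begin{lem}\label{lem:pres}
In the generators $w$, $y(a)$, $h(u)$, the group $C(A)$ has defining relations
\begin{gather}
y(a)y(b)=y(a+b),\quad h(u)h(v)=h(uv),\quad y(a)h(u)=h(u)y(u^2a),\tag{R1}\\
w^2=h(-1),\quad h(u)wh(u)=w,\tag{R2}\\
h(u)=wy(-u)\,wy(-u^{-1})\,wy(-u).\tag{R3}
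\end{gather}
Moreover, $w^2$ is central and $w^4=1$.
\end{lem}

\begin{proof}
Relation (R3) is the definition of $h(u)$, and (C1) occurs in both lists. Cohn's
relations imply (R2): take $a=b=0$ in (C2) and (C3). Taking $u=v=-1$, either list
shows that $h(-1)$ has square $1$ and is central. Given these common
consequences, (C2) and (C3) read
\[
w^3y(a)y(b)=w^3y(a+b),\qquad wh(u)^{-1}y(a)h(u)=wy(u^2a),
\]
and so are equivalent to the two remaining relations of (R1).
\end{proof}

\subsection{Lifting $\Omega$ to $C(A)$}
By Lemma \ref{lem:omega}(2) we may define a map $s:\Omega\to C(A)$ by
\[
s(D(u)E_{21}(b)):=h(u)y(b),\qquad s(ZE(a)):=s(Z)\epsilon(a)\quad (Z\in B).
\]
It satisfies $\psi(s(X))=X$ for all $X\in\Omega$.

\begin{lem}\label{lem:key}
If $X$, $X'$ and $XX'$ all lie in $\Omega$, then $s(X)s(X')=s(XX')$.
\end{lem}

\begin{proof}
Put $g:=s(X)s(X')$. Since $\psi(g)=XX'$ and $\psi\circ s$ is the identity, it is
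enough to show that $g\in s(\Omega)$.

By (R1), $\BB:=s(B)$ is a subgroup of $C(A)$. By (R2) we have
$wh(u)=h(u)^{-1}w$, and hence $\BB w\BB=\bigcup_a\BB wy(a)$. Therefore
\[
s(\Omega)=\BB\cup\BB w\BB .
\]
This set is stable under multiplication by $\BB$ on either side, which settles
the case where $X$ or $X'$ lies in $B$.

Otherwise $g\in\BB w\BB w\BB$, so $g\in\BB\,wy(a)w\,\BB$ for some $a\in A$. Since
$\psi(g)\in\Omega$, the matrix
\[
\psi(wy(a)w)=\matr{-1}{a}{0}{-1}
\]
also lies in $\Omega$. Thus $a$ is zero or a unit. If $a=0$, then
$wy(a)w=h(-1)\in\BB$. If $a$ is a unit, then (R3) with $u=-a$ gives
\[
wy(a)w=h(-a)y(-a)\,w^{-1}y(-a^{-1}),
\]
which lies in $\BB w\BB$ because $w^{-1}=h(-1)w$. In both cases $g\in s(\Omega)$.
\end{proof}

\subsection{Words and contractions}
A \emph{word} is a nonempty finite sequence $\an{X_n,\ldots,X_1}$ of elements of
$\Omega$. A \emph{contraction} replaces two adjacent letters $X,X'$ by the single
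letter $XX'$; it is allowed whenever $XX'\in\Omega$. Let $G(A)$ be the set of
words modulo the equivalence relation generated by contractions. It is a group
under concatenation: $\an{1}$ is the identity, and $\an{X^{-1}}$ is inverse to
$\an{X}$.

\begin{prop}\label{prop:words}
There is an isomorphism
\[
\sigma:G(A)\to C(A),\qquad \an{X_n,\ldots,X_1}\mapsto s(X_n)\cdots s(X_1).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:key}, $\sigma$ is a well-defined homomorphism. We claim that
\[
w\mapsto\an{W},\qquad y(a)\mapsto\an{E_{21}(a)},\qquad h(u)\mapsto\an{D(u)}
\]
defines a homomorphism $\tau:C(A)\to G(A)$. The matrices themselves satisfy
(R1)--(R3), so it suffices to contract each side of each relation to a single
letter. For (R1) and (R2) this is possible because $B\Omega B=\Omega$ and
$W^2\in B$. The right side of (R3) contracts to
$\an{E(-u),E(-u^{-1}),E(-u)}$. The product of the first two letters is
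$D(u)E(-u)^{-1}\in\Omega$, so two further contractions give $\an{D(u)}$.

Now $\sigma\tau$ fixes the generators of $C(A)$. Also $\tau(s(X))=\an{X}$ for
every $X\in\Omega$, because the words $\an{D(u),E_{21}(b)}$ and
$\an{D(u),E_{21}(b),W,E_{21}(a)}$ contract to single letters. Hence
$\tau=\sigma^{-1}$.
\end{proof}

\section{The fundamental group of $Y(A)$}\label{sec:pi1}

\subsection{Loops and closed words}
A \emph{loop} is a sequence of vertices $(x_0,\ldots,x_n)$, with $n\geq 1$ and
$x_0=x_n=\infty$, in which consecutive terms are close. A \emph{deletion} removes
a term $x_i$ with $0<i<n$; it is allowed when $x_{i-1},x_i,x_{i+1}$ (not
necessarily distinct) lie in a common simplex. In $Y(A)$ this just means that
$x_{i-1}$ and $x_{i+1}$ are close. By the edge-path theorem
\cite[Chapter 3, Section 6]{spanier}, $\pi_1(Y(A),\infty)$ is the set of loops
modulo the equivalence relation generated by deletions, with concatenation as the
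product.

Call a word $\omega=\an{X_n,\ldots,X_1}$ \emph{closed} if $X_n\cdots X_1=1$. This
property depends only on the class of $\omega$. For a closed word, put $T_0:=1$
and $T_i:=X_i\cdots X_1$. By Lemma \ref{lem:omega}(1),
\[
\ell(\omega):=(\infty\cdot T_0,\ \infty\cdot T_1,\ \ldots,\ \infty\cdot T_n)
\]
is a loop.

\begin{prop}\label{prop:loops}
The map $\ell$ induces an anti-isomorphism from the group of classes of closed
words onto $\pi_1(Y(A),\infty)$.
\end{prop}

\begin{proof}
Given a loop $(x_0,\ldots,x_n)$, choose $T_i\in\SL(A)$ with $\infty\cdot T_i=x_i$
and $T_0=T_n=1$. By Lemma \ref{lem:omega}(1), the matrices
$X_i:=T_iT_{i-1}^{-1}$ lie in $\Omega$. They form a closed word which $\ell$
sends to the given loop, and every such word arises in this way.

The class of this word does not depend on the choices. Indeed, two choices differ
by successively replacing single matrices $T_i$, $0<i<n$, by $ZT_i$ with
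$Z\in B$. Such a replacement changes the subword $\an{X_{i+1},X_i}$ into
$\an{X_{i+1}Z^{-1},ZX_i}$, and both are contractions of
$\an{X_{i+1}Z^{-1},Z,X_i}$.

By Lemma \ref{lem:omega}(1) again, $x_i$ may be deleted if and only if
$T_{i+1}T_{i-1}^{-1}=X_{i+1}X_i$ lies in $\Omega$, that is, if and only if the
letters $X_{i+1},X_i$ may be contracted. Both operations amount to omitting
$T_i$. Hence $\ell$ and the construction above both pass to equivalence classes,
where they are inverse to each other.

Finally, if $\omega$ and $\omega'$ are closed, then $\ell(\omega\omega')$ is
$\ell(\omega')$ followed by $\ell(\omega)$.
\end{proof}

\subsection{Proof of the main theorem}
By Lemma \ref{lem:pres},
$\epsilon(a)^{-1}=y(-a)w^{-1}=\epsilon(0)\epsilon(-a)\epsilon(0)$. So every
element of $C(A)$ can be written as $\epsilon(a_n)\cdots\epsilon(a_1)$ with
$n\geq 1$.

\begin{thm}[Hutchinson]\label{thm:main}
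For every commutative ring $A$ there are mutually inverse anti-isomorphisms
$\Lambda:\pi_1(Y(A),\infty)\to U(A)$ and $\Theta:U(A)\to\pi_1(Y(A),\infty)$.
They are given by
\[
\Lambda(x_0,\ldots,x_n)=s(T_nT_{n-1}^{-1})\cdots s(T_1T_0^{-1}),
\]
for any $T_i\in\SL(A)$ with $\infty\cdot T_i=x_i$ and $T_0=T_n=1$, and by
\[
\Theta\bigl(\epsilon(a_n)\cdots\epsilon(a_1)\bigr)=
\bigl(\infty,\ \infty\cdot E(a_1),\ \ldots,\ \infty\cdot E(a_n)\cdots E(a_1)\bigr).
\]
Consequently
\[
\pi_1(Y(A),\infty)\cong U(A)\cong\frac{K_2(2,A)}{C(2,A)}.
\]
\end{thm}

\begin{proof}
The composite $\psi\sigma$ sends a word to the product of its letters. So the
isomorphism $\sigma$ of Proposition \ref{prop:words} identifies the group of
classes of closed words with $U(A)$. By Proposition \ref{prop:loops},
$\Lambda:=\sigma\ell^{-1}$ and $\Theta:=\ell\sigma^{-1}$ are mutually inverse
anti-isomorphisms. The formula for $\Lambda$ comes from the description of
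$\ell^{-1}$ in the proof of that proposition. The formula for $\Theta$ holds
because $s(E(a))=\epsilon(a)$.

Following $\Lambda$ by $g\mapsto g^{-1}$ gives the first isomorphism. The second
is proved in Theorem \ref{thm:k2}.
\end{proof}

\begin{rem}
These are the maps of \cite[Section 6.2]{hut}. The formula for $\Theta$ is the
same. There $\Lambda$ is defined on loops written as
$x_i=\infty\cdot E(a_i)\cdots E(a_1)X$, where $X$ and
$T:=E(a_n)\cdots E(a_1)X$ lie in $B$. The closed word
$\an{T^{-1},E(a_n),\ldots,E(a_1),X}$ yields this loop with its end points
repeated. So $\Lambda$ takes the value
$s(T)^{-1}\epsilon(a_n)\cdots\epsilon(a_1)s(X)$ on it, which is Hutchinson's
formula.
\end{rem}

Since $\SL(A)$ permutes the components of $Y(A)$ transitively, we also recover
\cite[Corollary 6.10]{hut}:

\begin{cor}
The components of $Y(A)$ are simply connected precisely when $A$ is universal for
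$\GE$.
\end{cor}

\begin{exa}
Over a field, $\Omega$ is all of $\SL(A)$. Every closed word then contracts to
$\an{1}$, so Cohn's relations present $\SL(A)$ and $K_2(2,A)=C(2,A)$.
\end{exa}

\appendix
\section{The group $C(A)$ and $K_2(2,A)$}\label{sec:k2}

Let $(i,j)$ stand for $(1,2)$ or $(2,1)$. The Steinberg group $\St(2,A)$ has
generators $x_{ij}(t)$. With the abbreviation
$w_{ij}(u):=x_{ij}(u)x_{ji}(-u^{-1})x_{ij}(u)$, its defining relations are
\begin{gather}
x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\tag{S1}\\
w_{ij}(u)x_{ij}(t)w_{ij}(-u)=x_{ji}(-u^{-2}t).\tag{S2}
\end{gather}
Relation (S1) alone gives $w_{ij}(-u)=w_{ij}(u)^{-1}$. The group $K_2(2,A)$ is
the kernel of the homomorphism $\phi:\St(2,A)\to\SL(A)$ with
$\phi(x_{ij}(t))=E_{ij}(t)$. Put
\[
h_{12}(u):=w_{12}(u)w_{12}(-1),\qquad
c(u,v):=h_{12}(u)h_{12}(v)h_{12}(uv)^{-1}.
\]
Then $\phi(w_{12}(1))=W$ and $\phi(h_{12}(u))=D(u)$. Thus the \emph{Steinberg
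symbols} $c(u,v)$ generate a subgroup $C(2,A)$ of $K_2(2,A)$.

By (S2) for $u$ and for $-u$, conjugation by $w_{12}(u)$ interchanges $x_{12}(t)$
and $x_{21}(-u^{-2}t)$. Therefore
\begin{equation}\label{eq:conj}
\begin{aligned}
h_{12}(u)x_{12}(t)h_{12}(u)^{-1}&=x_{12}(u^2t),\\
h_{12}(u)x_{21}(t)h_{12}(u)^{-1}&=x_{21}(u^{-2}t).
\end{aligned}
\end{equation}
In particular, $h_{12}(-1)$ and all the symbols are central. Let $S$ be the
quotient group $\St(2,A)/C(2,A)$.

\begin{thm}\label{thm:k2}
There is an isomorphism $\gamma:C(A)\to S$ with
\[
w\mapsto w_{12}(1),\qquad y(a)\mapsto x_{21}(a),\qquad h(u)\mapsto h_{12}(u).
\]
It carries $U(A)$ onto $K_2(2,A)/C(2,A)$.
\end{thm}

\begin{proof}
One calculation serves for both directions. Suppose that a group contains
elements $w$, $y(t)$, $x_{ij}(t)$ such that $w^2$ is central, $w^4=1$ and
\begin{equation}\label{eq:dict}
x_{21}(t)=y(t),\qquad x_{12}(t)=wy(-t)w^{-1}.
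\end{equation}
Then, with $w_{12}(u)$ defined as above,
\begin{equation}\label{eq:w}
\begin{aligned}
w_{12}(u)w^{-1}&=wy(-u)\,w^{-1}y(-u^{-1})\,wy(-u)\,w^{-2}\\
&=wy(-u)\,wy(-u^{-1})\,wy(-u).
\end{aligned}
\end{equation}

First work in $S$, and write $w$, $y(a)$, $h(u)$ for the proposed images. The
relations (R1) follow from (S1), the vanishing of the symbols, and
\eqref{eq:conj}. By definition $w_{12}(u)=h(u)w$ and $h(-1)=w^{-2}$. As $h(-1)$
is central with square $1$, we see that $w^2=h(-1)$ is central and $w^4=1$. Next,
\[
1=w_{12}(u)w_{12}(-u)=h(u)w\,h(u)h(-1)w=h(u)wh(u)w^{-1},
\]
which completes (R2). Relation (S2) with $u=-1$ gives \eqref{eq:dict}, and then
\eqref{eq:w} is (R3). So $\gamma$ is a well-defined homomorphism, by
Lemma \ref{lem:pres}.

Now work in $C(A)$, and define elements $x_{ij}(t)$ by \eqref{eq:dict}. They
satisfy (S1), and conjugation by $w$ interchanges $x_{12}(t)$ and $x_{21}(-t)$.
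By \eqref{eq:w} and (R3) we have $w_{12}(u)=h(u)w$. Hence
\[
w_{12}(u)x_{12}(t)w_{12}(u)^{-1}=h(u)y(-t)h(u)^{-1}=x_{21}(-u^{-2}t).
\]
This is (S2) for $(i,j)=(1,2)$. Its conjugate by $w$ is (S2) for $(i,j)=(2,1)$,
with $-u,-t$ in place of $u,t$. Moreover $w_{12}(1)=w$ and $h_{12}(u)=h(u)$, so
the symbols vanish by (R1). We obtain a homomorphism $S\to C(A)$, and its
composites with $\gamma$ in both orders fix the generators.

Thus $\gamma$ is an isomorphism. If $\bar\phi:S\to\SL(A)$ is induced by $\phi$,
then $\bar\phi\gamma$ and $\psi$ agree on generators. So $\gamma$ carries
$U(A)=\ker\psi$ onto $\ker\bar\phi=K_2(2,A)/C(2,A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh} A.~Blunck and H.~Havlicek, \emph{The connected components of the
projective line over a ring}, Adv. Geom. \textbf{1} (2001), 107--117.

\bibitem{brown} K.~S.~Brown, \emph{Presentations for groups acting on
simply-connected complexes}, J. Pure Appl. Algebra \textbf{32} (1984), 1--10.

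\bibitem{cohn} P.~M.~Cohn, \emph{On the structure of the $\mathrm{GL}_2$ of a
ring}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{30} (1966), 5--53.

\bibitem{ch} Y.~Cornulier and P.~de~la~Harpe, \emph{Metric geometry of locally
compact groups}, European Mathematical Society, 2016; arXiv:1403.3796.

\bibitem{ds} R.~K.~Dennis and M.~R.~Stein, \emph{The functor $K_2$: a survey of
computations and problems}, in: Algebraic $K$-theory II, Lecture Notes in Math.
\textbf{342}, Springer, 1973, 243--280.

\bibitem{hut} K.~Hutchinson, \emph{$\mathrm{GE}_2$-rings and a graph of
unimodular rows}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:2108.11241.

\bibitem{macbeath} A.~M.~Macbeath, \emph{Groups of homeomorphisms of a simply
connected space}, Ann. of Math. (2) \textbf{79} (1964), 473--488.

\bibitem{spanier} E.~H.~Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem{swan} R.~G.~Swan, \emph{Generators and relations for certain special
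linear groups}, Advances in Math. \textbf{6} (1971), 1--77.

\bibitem{tp} E.~Torres P\'erez, \emph{Remarks on the refined scissors congruence
group and the third homology of $\mathrm{SL}_2$}, arXiv:2608.08890 (2026).

\bibitem{weil} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires},
Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
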